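\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A Factorization Theorem]{A Factorization Theorem for Mappings that Act on Vector-Valued Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arendt and Kreuter proved that all Lipschitz continuous mappings $F:X\to Y$, $X\neq\{0\}$, act by composition from $W^{1,p}(\Omega,X)$ to $W^{1,p}(\Omega,Y)$ precisely when $Y$ has the Radon-Nikodym Property. We show that this property also decides whether one given mapping acts, for arbitrary Banach spaces $X$ and $Y$. If $X$ is finite-dimensional, then $F$ acts if and only if it is a Lipschitz continuous mapping into some space with the Radon-Nikodym Property followed by a bounded linear operator. In general, $F$ acts if and only if $F\circ S$ has this form for every compact operator $S$ into $X$. If $X$ has the Radon-Nikodym Property, then $F$ acts if and only if its linearization is a Radon-Nikodym operator.
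\end{abstract}

\maketitle

\section{Introduction}

Nonlinear problems for vector-valued functions lead to the question whether a Sobolev function stays a Sobolev function when it is composed with a mapping $F:X\to Y$ between Banach spaces. We say that $F$ \emph{acts} if $F\circ u\in W^{1,p}(\Omega,Y)$ for all $u\in W^{1,p}(\Omega,X)$. Between finite-dimensional spaces every Lipschitz continuous mapping with $F(0)=0$ acts, see Marcus and Mizel \cite{MM} and, for chain rules, \cite{AD} and \cite{KM}. Arendt and Kreuter \cite{AK} showed that for $X\neq\{0\}$ this remains true exactly when $Y$ has the Radon-Nikodym Property, and that the one-sided Gateaux differentiable ones among these mappings always act. Evseev \cite{Evseev} carried the first result over to Sobolev spaces built on Banach function spaces. If $Y$ fails the Radon-Nikodym Property, as $c_0$, $L^1(0,1)$ and $C[0,1]$ do, then some Lipschitz continuous mappings act and others do not. In this article we describe those that do.\\

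The theorem of Arendt and Kreuter gives an obvious supply of examples. If $H:X\to Z$ is Lipschitz continuous, $Z$ has the Radon-Nikodym Property and $T:Z\to Y$ is bounded and linear, then $T\circ H$ acts. Our main result is a converse. \emph{For finite-dimensional $X$ there are no other examples.} For arbitrary $X$, the mapping $F$ acts if and only if $F\circ S$ factors in this way for every compact operator $S$ into $X$. There are no assumptions on $Y$, $\Omega$ or $p$. For $X=\R$ the factorization is the theorem of Lewis and Stegall \cite{LS}, \cite[Section III.1]{DU}, and one can take $Z=\ell^1$. Already for $X=\R^2$ this choice of $Z$ is impossible, and we have to construct the space from the mapping.\\

A second description uses the Lipschitz-free space $\F(X)$. If $X$ has the Radon-Nikodym Property, then $F$ acts if and only if its linearization $\hat F:\F(X)\to Y$ is a Radon-Nikodym operator. The closest earlier results are due to Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP} and to Flores, Jung, Lancien, Petitjean, Proch\'azka and Quilis \cite{Flores}. For a complete metric space $M$, the former show that $\F(M)$ has the Radon-Nikodym Property exactly when $M$ is purely $1$-unrectifiable. The latter show that a Lipschitz mapping $M\to N$ induces a Radon-Nikodym operator $\F(M)\to\F(N)$ exactly when it is curve-flat, that is, its metric derivative vanishes almost everywhere along curve fragments. On a Banach space only constant mappings are curve-flat; we have to deal with derivatives which exist but do not vanish. One question is left open: we do not know whether $F$ itself factors if it acts and $X$ is an infinite-dimensional space with the Radon-Nikodym Property. This does not follow formally from our second description, since Radon-Nikodym operators need not factor through such spaces \cite{GJ}.\\

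Section \ref{sec main} contains the main theorem and reduces it to two statements about differentiability along curves. In Section \ref{sec smooth} we replace $F$ by a mapping into $\ell^\infty$ with smooth coordinates. In Section \ref{sec width} we construct functions which detect the directions in which the derivative of this mapping leaves the target space. The factorization is obtained in Section \ref{sec factor} and the result on the linearization in Section \ref{sec RN}.\\

All spaces are real, $B_X$ is the closed unit ball of $X$ and $X'$ is its dual. The set $\Omega\subset\R^d$ is open and nonempty and $1\leq p\leq\infty$. Lipschitz continuous mappings denoted by capital letters are assumed to vanish at $0$. This is no restriction if $\Omega$ has finite measure or $p=\infty$, and otherwise it is necessary for $F$ to act.

\section{Mappings that Act and the Radon-Nikodym Property}\label{sec main}

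An operator $T\in\mathcal L(Z,Y)$ is a \emph{Radon-Nikodym operator} if $T\circ z$ is differentiable almost everywhere for each Lipschitz continuous $z:[0,1]\to Z$. The space $Z$ has the \emph{Radon-Nikodym Property} if its identity is such an operator.

Let $K\subset X$ be convex with $0\in K$ and let $F:K\to Y$ be Lipschitz continuous. An \emph{RNP-factorization} of $F$ is a representation $F=T\circ H$, where $Z$ is a Banach space with the Radon-Nikodym Property, $H:K\to Z$ is Lipschitz continuous and $T\in\mathcal L(Z,Y)$. Given $\eps>0$, the equivalent norm $\|Tz\|_Y+\eta\|z\|_Z$ with small $\eta>0$ lets us arrange
\begin{align}\label{renorm}
\|T\|\leq1\quad\text{and}\quad\Lip H\leq\Lip F+\eps.
\end{align}

The \emph{Lipschitz-free space} $\F(K)$ is the closed span of the evaluations $\delta_x$, $x\in K$, in the dual of the space of Lipschitz functions on $K$ which vanish at $0$. It is a subspace of $\F(X)$, the mapping $x\mapsto\delta_x$ is isometric, and $\hat F\delta_x=F(x)$ defines an operator $\hat F:\F(K)\to Y$ of norm $\Lip F$, the \emph{linearization} of $F$, see \cite[Chapter 3]{Weaver}.

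\begin{theorem}\label{main}
Let $X,Y$ be Banach spaces and let $F:X\to Y$ be Lipschitz continuous with $F(0)=0$. The following are equivalent.
\begin{compactenum}[(i)]
\item $F\circ u\in W^{1,p}(\Omega,Y)$ for all $u\in W^{1,p}(\Omega,X)$.
\item For every Banach space $E$ and every compact operator $S:E\to X$ the mapping $F\circ S$ has an RNP-factorization.
\item For every Banach space $E$ with the Radon-Nikodym Property and every $S\in\mathcal L(E,X)$ the linearization of $F\circ S$ is a Radon-Nikodym operator.
\end{compactenum}
\end{theorem}

\begin{corollary}\label{main corollary}
\begin{compactenum}[(a)]
\item If $\dim X<\infty$, then $F$ acts if and only if it has an RNP-factorization.
\item If $X$ has the Radon-Nikodym Property, then $F$ acts if and only if $\hat F:\F(X)\to Y$ is a Radon-Nikodym operator.
\end{compactenum}
\end{corollary}

\begin{proof}
For necessity let $S$ be the identity. For sufficiency note that both properties pass from $F$ to $F\circ S$.
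\end{proof}

By a \emph{curve} in $K$ we mean a Lipschitz continuous function from a compact interval to $K$ which is differentiable almost everywhere. We call $F:K\to Y$ \emph{differentiable along curves} if it is Lipschitz continuous and $F\circ\gamma$ is differentiable almost everywhere for each curve $\gamma$ in $K$. The substance of Theorem \ref{main} lies in the next two results, whose proofs occupy Sections \ref{sec smooth} to \ref{sec RN}.

\begin{theorem}\label{compact factorization}
Let $K\ni0$ be a compact convex subset of a separable reflexive space. If $F:K\to Y$ is differentiable along curves, then it has an RNP-factorization.
\end{theorem}

\begin{theorem}\label{RN operator}
Let $X$ have the Radon-Nikodym Property. If $F:X\to Y$ is differentiable along curves, then $\hat F$ is a Radon-Nikodym operator.
\end{theorem}

We will use the following standard device. Let $\gamma:I\to K$ be continuous and differentiable almost everywhere. By the theorems of Lusin and Egorov, almost all of $I$ is covered by countably many compact sets $C$ such that $(\gamma(t)-\gamma(s))/(t-s)$ extends continuously to $C\times C$, with the values $\gamma'(t)$ on the diagonal. We call these sets \emph{pieces} of $\gamma$. Let $\gamma_C$ agree with $\gamma$ on $C$ and be affine on the gaps of $C$. Then $\gamma_C$ is a curve, its difference quotients lie in the closed convex hull of those of $\gamma|_C$, and $\gamma_C'=\gamma'$ almost everywhere on $C$. At the points of $C$ where this holds, $F\circ\gamma$ is differentiable if $F\circ\gamma_C$ is, because $F$ is Lipschitz continuous.

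\begin{lemma}\label{curves}
A Lipschitz continuous $F:X\to Y$ acts if and only if it is differentiable along curves.
\end{lemma}

\begin{proof}
We follow \cite[Section 3]{AK}. Let $F$ act and let $\gamma:I\to X$ be a curve, extended to $\R$ by constants. After an affine change of parameter, $I$ is the first edge of a closed cube in $\Omega$. Put $u(\xi)=\varphi(\xi)\gamma(\xi_1)$, where $\varphi\in C_c^\infty(\Omega,\R)$ equals $1$ on this cube. Testing $F\circ u$ with product functions shows that $F\circ\gamma\in W^{1,1}(I,Y)$, so it is differentiable almost everywhere.

Conversely let $F$ be differentiable along curves. If $\gamma$ is absolutely continuous and differentiable almost everywhere, then so is $F\circ\gamma$, as one sees on the pieces of $\gamma$, and $\|(F\circ\gamma)'\|\leq\Lip F\,\|\gamma'\|$. The space $W^{1,p}$ consists of the $L^p$-functions which locally have a representative with these two properties on almost all lines parallel to the axes and with partial derivatives in $L^p(\Omega)$, see \cite[Section 3]{AK}. Hence $F$ acts.
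\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\Rightarrow(iii)$ By Lemma \ref{curves} the mapping $F\circ S$ is differentiable along curves. Apply Theorem \ref{RN operator}.

$(iii)\Rightarrow(ii)$ By a theorem of Johnson and Figiel \cite{Johnson}, \cite{Figiel} we can write $S=S_1S_2$, where $S_2:E\to X_1$ is compact, $S_1\in\mathcal L(X_1,X)$ and $X_1$ is separable and reflexive. By $(iii)$ the mapping $F_1=F\circ S_1$ is differentiable along curves. Theorem \ref{compact factorization} and (\ref{renorm}) give RNP-factorizations $F_1=T_n\circ H_n$ on $2^{n+1}\overline{S_2B_E}$ through spaces $Z_n$, $n\geq0$, with $\|T_n\|\leq1$ and $\Lip H_n\leq\Lip F_1+1$. Let $(\chi_n)$ be a partition of unity on $[0,\infty)$ such that $\chi_n=0$ on $[2^{n+1},\infty)$, $\Lip\chi_n\leq2^{1-n}$ and at most two $\chi_n$ are nonzero at each point. The mappings $\xi\mapsto\chi_n(\|\xi\|_E)H_n(S_2\xi)$, extended by zero, have a common Lipschitz constant on $E$. Hence they are the coordinates of a Lipschitz continuous mapping $H$ into the $\ell^1$-sum of the $Z_n$. This sum has the Radon-Nikodym Property, and $F\circ S=T\circ H$ with $T(z_n)=\sum_nT_nz_n$.

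$(ii)\Rightarrow(i)$ Let $C$ be a piece of a curve $\gamma$. The values and the difference quotients of $\gamma_C$ lie in a compact absolutely convex set. Let $E$ be the Banach space having this set as its unit ball and let $S:E\to X$ be the inclusion. Then $\gamma_C$ is Lipschitz continuous into $E$, so $F\circ\gamma_C=T\circ H\circ\gamma_C$ is differentiable almost everywhere. Lemma \ref{curves} finishes the proof.
\end{proof}

\begin{remark}
Theorem \ref{main} contains the characterization in \cite{AK}. If $Y$ has the Radon-Nikodym Property, take $Z=Y$ in $(ii)$. If all Lipschitz continuous mappings act, apply $(ii)$ to $f\circ x'$ and $St=tx$, where $f:\R\to Y$ is Lipschitz continuous, $f(0)=0$ and $\langle x,x'\rangle=1$. Moreover, a one-sided Gateaux differentiable Lipschitz continuous mapping on $\R^n$ acts by \cite{AK} and so has an RNP-factorization. On $\R^n$ the second sufficient condition of \cite{AK} is therefore an instance of the first.
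\end{remark}

\begin{example}
\begin{compactenum}[(a)]
\item The identity of $c_0$ acts. It has no RNP-factorization and its linearization is not a Radon-Nikodym operator, since either would give $c_0$ the Radon-Nikodym Property. So $S$ cannot be omitted from Theorem \ref{main}.
\item Let $F:\R^2\to\F(\mathbb Z^2)$ be affine on the triangles of the standard triangulation with $F(x)=\delta_x$ for $x\in\mathbb Z^2$. Locally $F$ has finite-dimensional range, so it acts by Lemma \ref{curves}. If $F=T\circ H$, then $\hat H$ embeds $\F(\mathbb Z^2)$ into $Z$. By a theorem of Naor and Schechtman \cite{NS}, $\F(\mathbb Z^2)$ does not embed into $L^1$. Hence $Z$ cannot be $\ell^1$.
\end{compactenum}
\end{example}

We close this section with two differentiability criteria. Let $\D_n$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-n}$. We write $y(I)$ for the increment of a function $y$ over $I$.

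\begin{lemma}\label{criteria}
A Lipschitz continuous $y:[0,1]\to Y$ is differentiable almost everywhere in each of the following cases.
\begin{compactenum}[(a)]
\item $Y$ is a separable closed subspace of $\ell^\infty$ and the coordinatewise derivative of $y$ lies in $Y$ almost everywhere.
\item For each $\eps>0$ there is a finite-dimensional subspace $V\subset Y$ with $\sum_{I\in\D_n}\dist(y(I),V)\leq\eps$ for all $n$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) The coordinatewise derivative is bounded and its distance to each point of $Y$ is measurable. So it is Bochner integrable, and $y$ is its primitive.

(b) Let $V_j$ belong to $\eps=2^{-j}$ and let $\sigma_j(t)$ be the variation on $[0,t]$ of the image of $y$ in $Y/V_j$. Then $\sigma_j(1)\leq2^{-j}$, so $\sigma_j'\to0$ almost everywhere. Further
\begin{align*}
\limsup_{h\to0}\dist\Big(\frac{y(t+h)-y(t)}{h},V_j\Big)\leq\sigma_j'(t).
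\end{align*}
Hence for almost every $t$ each sequence of difference quotients with $h\to0$ has a convergent subsequence. Countably many functionals separate the closed span of the range of $y$, so for almost every $t$ the limit is unique.
\end{proof}

\section{Mappings with Smooth Coordinates}\label{sec smooth}

In Sections \ref{sec smooth} to \ref{sec factor} the space $X$ is separable and has the Radon-Nikodym Property, $X_0$ is a countable dense subset and $K\ni0$ is a compact convex subset of $X$. Open subsets of $K$ are understood in the relative topology. Let $\mathcal G$ be the set of all $g\in C^1(X,\R)$ with $\|g'(x)\|_{X'}\leq1$ for all $x$.

\begin{proposition}\label{smooth coordinates}
Let $F:K\to Y$ be differentiable along curves with $\Lip F\leq1$. Then there are functions $g_i\in\mathcal G$ with $g_i(0)=0$, a separable closed subspace $W\subset\ell^\infty$ and a linear contraction $P:W\to Y$ such that $G:=(g_i)_{i\in\N}$ maps $K$ into $W$, is differentiable along curves and satisfies $F=P\circ G$.
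\end{proposition}

We begin with an approximation lemma.

\begin{lemma}\label{approximation}
\begin{compactenum}[(a)]
\item Let $D\subset X'$ be nonempty, bounded and convex and let $A\subset K$. Suppose that $f:A\to\R$ satisfies $f(x)-f(\tilde x)\leq\sup_{e\in D}\langle x-\tilde x,e\rangle$ for all $x,\tilde x\in A$. Then $f$ is a uniform limit on $A$ of functions in $C^1(X,\R)$ whose derivatives take values in $D$.
\item For each open $O\subset K$ there is $0\leq\rho\in C^1(X,\R)$ with $O=K\cap\{\rho>0\}$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) We have $f(x)=\inf_{\tilde x\in A}\sup_{e\in D}(f(\tilde x)+\langle x-\tilde x,e\rangle)$. Since $A$ is totally bounded, we may restrict $\tilde x$ and $e$ to finite sets at the cost of a uniformly small error. Replace $\max_la_l$ by $\frac1n\log\sum_l\exp(na_l)$ and the minimum correspondingly. The derivatives of the resulting functions are convex combinations of elements of $D$.

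(b) We may assume $O\neq K$. Let $f=\dist(\cdot,K\setminus O)$ and choose $f_n\in\mathcal G$ with $f-\frac1n\leq f_n\leq f$ on $K$. Put $\rho=\sum_n2^{-n}\theta\circ f_n$, where $0\leq\theta\in C^1(\R)$ is bounded with bounded derivative and $\{\theta>0\}=(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth coordinates}]
We may assume that $Y$ has a countable dense subset $Y_0$. Choose $y_i'\in B_{Y'}$ with $\limsup_i|\langle y,y_i'\rangle|=\|y\|_Y$ for all $y$ and put $f_i=y_i'\circ F$. We will find $g_i\in\mathcal G$ such that $h_i=g_i-f_i$ satisfies
\begin{align}\label{null}
h_i\to0\text{ uniformly on }K,\qquad(h_i\circ\gamma)'\to0\text{ a.e. for each curve }\gamma.
\end{align}
This suffices. Indeed, subtracting constants we get $g_i(0)=0$. Let $W$ be the closure of the space of all sequences $(\langle y,y_i'\rangle+\eta_i)_i$ with $y\in Y$ and $(\eta_i)\in c_0$, and let $P$ map such a sequence to $y$. Then $P$ is a well defined contraction, $F=P\circ G$, and $G$ is differentiable along curves by Lemma \ref{criteria} (a).

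Enumerate the quadruples $\alpha=(v,y,\eps,\delta)$ with $v\in X_0$, $y\in Y_0$ and rational $\eps,\delta>0$. Let $A_\alpha$ be the closed set of all $x\in K$ such that
\begin{align*}
\|F(\tilde x)-F(x)-sy\|\leq4\eps s\quad\text{whenever }\tilde x\in K,\ 0<s<\delta,\ \|\tilde x-x-sv\|<2\eps s.
\end{align*}
Let $\Gamma_\alpha$ be the set of all $\gamma:[0,r]\to K$, $0\leq r\leq1$, for which $t\mapsto\gamma(t)-tv$ has Lipschitz constant at most $\eps$. It becomes a compact metric space if we identify $\gamma$ with $(r,\gamma(\cdot\wedge r))\in[0,1]\times C([0,1],K)$. For $\gamma\in\Gamma_\alpha$ we have $\|\gamma'-v\|\leq\eps$ almost everywhere and $\|(F\circ\gamma)'-y\|\leq4\eps$ almost everywhere on $\gamma^{-1}(A_\alpha)$. Hence for $g\in\mathcal G$
\begin{align*}
\Theta_i(g,\gamma):=\int_{\gamma^{-1}(A_\alpha)}\big(|\langle v,g'(\gamma(t))\rangle-\langle y,y_i'\rangle|-5\eps\big)^+dt\leq\int_0^r|(g\circ\gamma)'-(f_i\circ\gamma)'|.
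\end{align*}
The function $\Theta_i$ is convex in $g$. Since $A_\alpha$ is closed, Fatou's Lemma shows that it is upper semicontinuous in $\gamma$.

Fix $i$. Let $\Gamma$ be the disjoint union of the first $i$ spaces $\Gamma_\alpha$ and let $\mathcal G_i$ be the convex set of all $g\in\mathcal G$ with $|g-f_i|\leq2^{-i}$ on $K$. By Lemma \ref{approximation} some sequence in $\mathcal G_i$ converges to $f_i$ uniformly on $K$. Let $\pi$ be a probability measure on $\Gamma$. Along this sequence the functions $(\gamma,t)\mapsto(g\circ\gamma)'(t)$ are uniformly bounded and converge to $(f_i\circ\gamma)'(t)$ weakly in $L^2(\pi\otimes dt)$. By Mazur's Theorem
\begin{align*}
\inf_{g\in\mathcal G_i}\int_\Gamma\Theta_i(g,\gamma)\,d\pi(\gamma)=0.
\end{align*}
The integral is convex in $g$, and it is affine and upper semicontinuous in $\pi$, which ranges over a compact convex set. Under these conditions the Minimax Theorem \cite{Fan} allows us to interchange $\inf_g$ and $\sup_\pi$. So there is $g_i\in\mathcal G_i$ with $\Theta_i(g_i,\cdot)\leq2^{-i}$ on $\Gamma$. Summing over $i$ we find for each $\alpha$ and each $\gamma\in\Gamma_\alpha$ that
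\begin{align}\label{five}
\limsup_{i\to\infty}|\langle v,g_i'(\gamma(t))\rangle-\langle y,y_i'\rangle|\leq5\eps\quad\text{for almost all }t\in\gamma^{-1}(A_\alpha).
\end{align}

Now let $\gamma$ be any curve and let $\eps>0$ be rational. Almost every $t$ lies in a piece $C$ of $\gamma$ and admits $v\in X_0$, $y\in Y_0$ with $\|\gamma'(t)-v\|<\eps$ and $\|(F\circ\gamma)'(t)-y\|<\eps$. Comparing $\tilde x$ with $\gamma(t+s)$ we see that $\gamma(t)\in A_\alpha$ for $\alpha=(v,y,\eps,\delta)$ with small $\delta$. If $J$ is a short closed interval with rational endpoints around $t$, then $\gamma_{C\cap J}\in\Gamma_\alpha$ after a shift of the parameter. There are only countably many triples $(\alpha,C,J)$. Hence the inequality in (\ref{five}) holds at almost every $t$, and it gives $\limsup_i|(h_i\circ\gamma)'(t)|\leq7\eps$. This proves (\ref{null}).
\end{proof}

\section{Width Functions}\label{sec width}

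Let $G=(g_i):K\to W$ be as in Proposition \ref{smooth coordinates}. For $x\in K$ and $v\in X$ we put
\begin{align*}
G'(x)v:=(\langle v,g_i'(x)\rangle)_i\in\ell^\infty,\qquad b(x,v):=\dist(G'(x)v,W).
\end{align*}
The function $b$ is Borel measurable and $b(x,\cdot)$ is a seminorm bounded by $\|\cdot\|_X$. For each curve $\gamma$ we have
\begin{align}\label{tangent}
b(\gamma,\gamma')=0\quad\text{almost everywhere.}
\end{align}
We say that a Lipschitz function $w:K\to\R$ has the \emph{continuous derivative $e$} on an open set $U\subset K$ if $e:U\to X'$ is continuous and $(w\circ\gamma)'=\langle\gamma',e(\gamma)\rangle$ almost everywhere on $\gamma^{-1}(U)$ for each curve $\gamma$. The aim of this section is a mapping into $c_0$ which detects where $b$ is positive.

\begin{proposition}\label{detect}
There is a mapping $\Psi=(\psi_k):K\to c_0$ with $\Lip\Psi\leq2$ which is differentiable along curves and has the following property. Let $C_1,\dots,C_n\subset K$ be disjoint compact sets, $u_r\in X_0$ and $c_r\geq0$ rational with $b(\cdot,u_r)\geq c_r$ on $C_r$. Then for infinitely many $k$ the function $\psi_k$ has a continuous derivative $e$ on an open set containing all $C_r$ such that $\|e\|\leq2$ and $\langle u_r,e\rangle\geq c_r-\frac1k$ on $C_r$.
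\end{proposition}

The building blocks are variants of the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}, see also \cite{AM} and \cite{Bate}. We need them for $G_\delta$-sets and with side conditions. For the usual width in $\R^n$, a passage from Borel sets to open neighbourhoods is an unpublished result of M\'ath\'e reported in \cite{MP}. We do not use it, but argue directly along the lines of Choquet's Capacitability Theorem.

Let $W_0\subset W$ be countable and dense. Enumerate the triples $(v_l,y_l,\eps_l)$ with $v_l\in X_0$, $y_l\in W_0$ and rational $\eps_l>0$. The functions $x\mapsto\|G'(x)v-y\|_{\ell^\infty}$ are lower semicontinuous. Hence the sets
\begin{align*}
K_l:=\{x\in K:\|G'(x)v_l-y_l\|_{\ell^\infty}\leq\eps_l\}
\end{align*}
are closed, and $N(v,c):=\{x\in K:b(x,v)\geq c\}$ is a $G_\delta$-set.

Fix $v\in X$, $c\geq0$ and $k\in\N$ and write $N=N(v,c)$. Let $A\subset K$ and $\tau>0$. A Lipschitz function $w:K\to[-\tau,\tau]$ is a \emph{$\tau$-width function for $A$} if the following holds.
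\begin{compactenum}
\item[(W1)] For each curve $\gamma$ we have $|(w\circ\gamma)'|\leq(1+\tau)\|\gamma'\|$ almost everywhere, and for $l\leq k$
\begin{align*}
|(w\circ\gamma)'|\leq\eps_l+\|\gamma'-v_l\|+\tau\|\gamma'\|\quad\text{almost everywhere on }\gamma^{-1}(K_l).
\end{align*}
\item[(W2)] On some open set containing $A$ the function $w$ has a continuous derivative $e$ with $\|e\|\leq1+\tau$ and $\langle v,e\rangle\geq c-\tau\|v\|$.
\end{compactenum}
Condition (W1) implies $\Lip w\leq1+\tau$. It is preserved under uniform limits, since the derivatives along a curve then converge weakly.

\begin{lemma}\label{width compact}
Each compact $C\subset N$ has a $\tau$-width function for every $\tau>0$.
\end{lemma}

\begin{proof}
For $x\in K$ let $D(x)$ be the convex set of all $e\in B_{X'}$ such that
\begin{align*}
\langle v,e\rangle\geq c\ \text{ if }x\in C,\qquad|\langle v_l,e\rangle|\leq\eps_l\ \text{ if }l\leq k\text{ and }x\in K_l.
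\end{align*}
Define $D_n(x)$ in the same way with the closed $\frac1n$-neighbourhoods of $C$ and of the $K_l$. Only finitely many sets occur. As $C$ and the $K_l$ are closed, for each $x$ we have
\begin{align}\label{inclusion}
D(x)\subset D_n(\tilde x)\quad\text{for all }\tilde x\text{ near }x\text{ and all large }n.
\end{align}
By the Hahn-Banach Theorem there is a functional $e$ dominated by $b(x,\cdot)$ with $\langle v,e\rangle=b(x,v)$. It belongs to $D(x)$, because $b(x,v_l)\leq\eps_l$ on $K_l$. By (\ref{inclusion}) and compactness all $D_n(x)$ are nonempty once $n$ is large. Let $q(x,\cdot)$ and $q_n(x,\cdot)$ be the support functions of $D(x)$ and $D_n(x)$. The same functional $e$ and (\ref{tangent}) show that $q(\gamma,\gamma')\geq0$ almost everywhere for each curve $\gamma$.

Put $\eta=\tau/2$. We claim that for some large $n$ all polygonal curves in $K$ of length at most $1$ satisfy $\int q_n(\gamma,\gamma')\geq-\eta$. Otherwise there are counterexamples $\gamma_n:[0,1]\to K$ with $\Lip\gamma_n\leq1$, and along a subsequence they converge uniformly to a curve $\gamma$. Approximating $\gamma'$ by simple functions we find a simple function $e$ with $e(t)\in D(\gamma(t))$ and $\int\langle\gamma',e\rangle>-\eta$. By (\ref{inclusion}) we have $e(t)\in D_n(\gamma_n(t))$ outside sets whose measures tend to $0$. Hence
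\begin{align*}
\liminf_n\int q_n(\gamma_n,\gamma_n')\geq\lim_n\int\langle\gamma_n',e\rangle=\int\langle\gamma',e\rangle>-\eta,
\end{align*}
a contradiction. Fix $n$ as in the claim and put
\begin{align*}
f(x):=\inf_\gamma\int\big(q_n(\gamma,\gamma')+\eta\|\gamma'\|\big),
\end{align*}
where $\gamma$ runs through all polygonal curves in $K$ which end at $x$. A curve of length $L$ splits into at most $L+1$ curves of length at most $1$. So $-\eta\leq f\leq0$.

Cover $K$ by finitely many nonempty convex open sets $O_j$ of diameter less than $\frac1{2n}$. The set $D^j=\bigcap_{x\in O_j}D_{2n}(x)$ contains $D_n(\tilde x)$ for all $\tilde x\in O_j$. Appending segments to curves, we see that $f|_{O_j}$ satisfies the hypothesis of Lemma \ref{approximation} (a) with $D^j+\eta B_{X'}$. Let $f_j$ be a corresponding approximation. By Lemma \ref{approximation} (b) there is a nonnegative $C^1$-partition of unity $(\varphi_j)$ near $K$ with $\varphi_j=0$, and hence $\varphi_j'=0$, on $K\setminus O_j$. For $w=\sum_j\varphi_jf_j$ we have on $K$
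\begin{align*}
w'=\sum_j\varphi_jf_j'+\sum_j(f_j-f)\varphi_j'.
\end{align*}
If the approximations are close enough, then $|w|\leq\tau$ and $w'(x)\in D_{2n}(x)+\tau B_{X'}$ on $K$. This gives (W1) and (W2).
\end{proof}

\begin{lemma}\label{glue}
Let $A\subset O$ with $O\subset K$ open. If $A\cap C$ has a $\tau$-width function for each compact $C\subset O$, then $A$ has a $(\tau+\eta)$-width function for every $\eta>0$.
\end{lemma}

\begin{proof}
Take $\rho$ from Lemma \ref{approximation} (b) and a locally finite $C^1$-partition of unity $(\chi_i)$ on $(0,\infty)$ with compact supports. Put $\varphi_i=\chi_i\circ\rho$ and $L_i=K\cap\rho^{-1}(\operatorname{supp}\chi_i)$. The compact sets $L_i\subset O$ form a locally finite family in $O$. Let $w_i$ be a $\tau$-width function for $A\cap(L_1\cup\dots\cup L_i)$, with continuous derivative $e_i$ on $U_i$. Every subsequence of $(w_i)$ has the same property. So by the Arzel\`a-Ascoli Theorem we may assume that $w_i\to w_\infty$ uniformly and that
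\begin{align*}
\sum_i\sup_K|w_i-w_\infty|\cdot\sup_K\|\varphi_i'\|\leq\eta.
\end{align*}
Put $w=w_\infty+\sum_i\varphi_i(w_i-w_\infty)$, so that $|w|\leq\tau$. Along a curve, the derivative of a partial sum is a convex combination of $(w_\infty\circ\gamma)'$ and the $(w_i\circ\gamma)'$, up to an error of at most $\eta\|\gamma'\|$. Hence the partial sums satisfy (W1) with $\tau+\eta$. They converge pointwise and are equicontinuous, so $w$ satisfies (W1) with $\tau+\eta$ as well.

The set $U=O\setminus\bigcup_i(L_i\setminus U_i)$ is open and contains $A$. On $U$ the function $w$ has the continuous derivative $\sum_i\varphi_ie_i+\sum_i(w_i-w_\infty)\varphi_i'$. This gives (W2) with $\tau+\eta$.
\end{proof}

\begin{lemma}\label{width}
The set $N$ has a $\tau$-width function for every $\tau>0$.
\end{lemma}

\begin{proof}
Let $\omega(A)\in[0,\infty]$ be the infimum of all $\tau$ for which $A$ has a $\tau$-width function. Suppose that $\omega(N)>\tau>0$ and write $N=\bigcap_nO_n$ with open sets $O_n$. By Lemma \ref{glue} we can choose compact sets $C_n\subset O_n$ inductively such that $\omega(N\cap C_1\cap\dots\cap C_n)>\tau$. The compact set $\bigcap_nC_n\subset N$ has a $\tau$-width function by Lemma \ref{width compact}. The open set in (W2) contains $C_1\cap\dots\cap C_n$ for large $n$, a contradiction.
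\end{proof}

\begin{proof}[Proof of Proposition \ref{detect}]
Choose a countable family of Lipschitz functions $K\to[0,1]$ such that, whenever a compact set $C$ lies in an open set $O$, some member equals $1$ near $C$ and vanishes outside $O$. Consider all finite lists $(\varphi_r,u_r,c_r)_r$ with $\varphi_r$ in this family, $\sum_r\varphi_r\leq1$, $u_r\in X_0$ and rational $c_r\geq0$. Enumerate them such that each list appears infinitely often.

For the $k$-th list choose $\tau>0$ with $\tau\big(1+\sum_r(\Lip\varphi_r+\|u_r\|)\big)\leq\frac1k$. Lemma \ref{width}, applied with the data $(u_r,c_r,k)$, gives a $\tau$-width function $w_r$ for $N(u_r,c_r)$. Let $\psi_k$ be $\sum_r\varphi_rw_r$ minus its value at $0$. Then $|\psi_k|\leq\frac2k$, and by the product rule $\psi_k$ satisfies (W1) with $\frac1k$ in place of $\tau$. So $\Psi$ maps into $c_0$ and $\Lip\Psi\leq2$.

Let $\gamma$ be a curve and $\eps>0$. By (\ref{tangent}), for almost every $t$ there is an $l$ with $\eps_l\leq\eps$, $\|\gamma'(t)-v_l\|\leq\eps$ and $\gamma(t)\in K_l$. Hence $\limsup_k|(\psi_k\circ\gamma)'|\leq2\eps$ almost everywhere. By Lemma \ref{criteria} (a), $\Psi$ is differentiable along curves.

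Finally, given $C_r,u_r,c_r$, take a list in which $\varphi_r=1$ near $C_r$. Whenever this is the $k$-th list, $\psi_k-w_r$ is constant near $C_r\subset N(u_r,c_r)$, and (W2) gives the assertion.
\end{proof}

\section{Factorization on Compact Convex Sets}\label{sec factor}

We keep $G$, $W$, $b$ and $\Psi$ from the last section. A \emph{flow} is a finite formal sum $a=\sum_s\lambda_s[x_s,\tilde x_s]$ of oriented segments in $K$ with weights $\lambda_s>0$. Let $|a|$ be the weighted sum of their length measures and put
\begin{align*}
\partial a=\sum_s\lambda_s(\delta_{\tilde x_s}-\delta_{x_s}),\qquad a(e)=\sum_s\lambda_s\int_0^1\langle\tilde x_s-x_s,e(x_s+t(\tilde x_s-x_s))\rangle\,dt
\end{align*}
for $e\in C(K,X')$. Then $a(g')=\langle\partial a,g\rangle$ for $g\in\mathcal G$ with $g(0)=0$. Each finitely supported $m\in\F(K)$ has the form $\partial a$ with $|a|(K)=\|m\|$, see \cite[Chapter 3]{Weaver}.

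Suppose that a flow $a_J$ is given for each dyadic interval $J$ and that
\begin{align}\label{mass}
\sup_n\sum_{J\in\D_n}|a_J|(K)<\infty.
\end{align}
For a dyadic interval $I$ and large $n$ let $a_I^n$ be the sum of the $a_J$ with $J\in\D_n$ and $J\subset I$. Fix a free ultrafilter $\mathcal U$ on $\N$ and put
\begin{align*}
\nu_I(e)=\lim_{n,\mathcal U}a_I^n(e),\qquad\mu_I=\lim_{n,\mathcal U}|a_I^n|,\qquad\zeta_I=(\nu_I(g_i'))_i\in\ell^\infty,
\end{align*}
where the second limit is taken in the weak-$*$ topology. These objects are additive in $I$, and
\begin{align}\label{domination}
|\nu_I(e)|\leq\int_K\|e\|\,d\mu_I.
\end{align}
We say that the flows \emph{have densities} if there are Borel functions $u_I:K\to B_X$ with $\nu_I(e)=\int\langle u_I,e\rangle\,d\mu_I$. By (\ref{domination}) this is always so if $X$ is reflexive, since then $L^1(\mu_I,X')'=L^\infty(\mu_I,X)$. If there are densities we put
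\begin{align*}
\beta_I=\int_Kb(x,u_I(x))\,d\mu_I(x).
\end{align*}

\begin{lemma}\label{finite dimensional}
Let $\eps>0$. Suppose that the flows have densities and that $\sum_{I\in\D_n}\beta_I\leq\eps$ for all $n$. Then there is a finite-dimensional subspace $V\subset W$ with $\sum_{I\in\D_n}\dist(\zeta_I,V)\leq2\eps$ for all $n$.
\end{lemma}

\begin{proof}
Identify the dyadic intervals with the cylinder sets of $\Delta=\{0,1\}^\N$. By additivity there is a finite measure $\mu$ on $\Delta\times K$ with $\mu(I\times\cdot)=\mu_I$. Let $u^n$ equal $u_I$ on $I\times K$ for $I\in\D_n$. Then $(u^n)$ is a bounded martingale with respect to $\mu$. Since $X$ has the Radon-Nikodym Property, it converges to some $u$ in $L^1(\mu,X)$, see \cite[Section V.2]{DU}. Hence
\begin{align*}
\int b(x,u)\,d\mu=\lim_n\sum_{I\in\D_n}\beta_I\leq\eps.
\end{align*}
The functions $\min_{l\leq k}\|G'(x)u-y_l\|_{\ell^\infty}$ decrease to $b(x,u)$ as $k\to\infty$. So there is a simple function $y:\Delta\times K\to W$ with $\int\|G'(x)u-y\|_{\ell^\infty}\,d\mu\leq2\eps$. Coordinatewise we have $\zeta_I=\int_{I\times K}G'(x)u\,d\mu$. Thus we may take for $V$ the span of the values of $y$.
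\end{proof}

\begin{lemma}\label{beta}
If the flows have densities, then
\begin{align*}
\beta_I\leq\limsup_{k\to\infty}\ \lim_{n,\mathcal U}\ \langle\partial a_I^n,\psi_k\rangle.
\end{align*}
\end{lemma}

\begin{proof}
Let $\eta>0$. By inner regularity there are finitely many disjoint compact sets $C_r$, vectors $u_r\in X_0$ and rational $c_r\geq0$ such that $C=\bigcup_rC_r$ satisfies $\mu_I(K\setminus C)<\eta$ and
\begin{align*}
\|u_I-u_r\|\leq\eta,\qquad c_r\leq b(\cdot,u_r)\leq c_r+\eta\qquad\text{on }C_r.
\end{align*}
Let $k$ and $e$ be as in Proposition \ref{detect}. Then $\langle u_I,e\rangle\geq b(\cdot,u_I)-4\eta-\frac1k$ on $C$. Choose a continuous $\chi:K\to[0,1]$ which equals $1$ on $C$ and is supported in the domain of $e$. For each flow $a$, integration along its segments gives
\begin{align*}
|\langle\partial a,\psi_k\rangle-a(\chi e)|\leq2\int(1-\chi)\,d|a|.
\end{align*}
Therefore
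\begin{align*}
\lim_{n,\mathcal U}\langle\partial a_I^n,\psi_k\rangle\geq\nu_I(\chi e)-2\eta\geq\beta_I-5\eta-\big(4\eta+\tfrac1k\big)\mu_I(K).
\end{align*}
This holds for infinitely many $k$, and $\eta$ was arbitrary.
\end{proof}

The next step uses an interpolation norm in the spirit of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}.

\begin{proposition}\label{one step}
Let $X$ be reflexive and let $F:K\to Y$ be differentiable along curves. Then $F=T\circ H$, where $H:K\to Z$ is differentiable along curves, $\Lip H\leq1$ and $T:Z\to Y$ is a Radon-Nikodym operator.
\end{proposition}

\begin{proof}
By scaling and Proposition \ref{smooth coordinates} we may assume that $F=G$ and $Y=W$. The operator $R=(\hat G,\hat\Psi):\F(K)\to W\oplus_\infty c_0$ has norm at most $2$. Define a seminorm on $\F(K)$ by
\begin{align*}
\|m\|_Z=\sup_{j\geq0}\ \inf_{\tilde m\in\F(K)}\big(2^{-j}\|\tilde m\|+2^j\|R(m-\tilde m)\|\big).
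\end{align*}
Taking $j=0$ for the lower bound and $\tilde m\in\{0,m\}$ for the upper bounds we get
\begin{align}\label{interpolation}
\tfrac12\|Rm\|\leq\|m\|_Z\leq\min\big\{\|m\|,\ \|m\|^{1/2}\|Rm\|^{1/2}\big\}.
\end{align}
Let $Z$ be the completion of the associated normed space and let $H(x)$ be the class of $\delta_x$. Then $\Lip H\leq1$, and $R$ induces an operator $(T,T_0):Z\to W\oplus_\infty c_0$ with $T\circ H=G$. By (\ref{interpolation}) the difference quotients of $H\circ\gamma$ are Cauchy wherever those of $G\circ\gamma$ and $\Psi\circ\gamma$ are. So $H$ is differentiable along curves.

Let $z:[0,1]\to Z$ satisfy $\Lip z\leq1$. Fix $j$ and put $\eps=2^{1-j}$. By the definition of the norm and by density, for each dyadic interval $J$ there is a flow $a_J$ with
\begin{align*}
|a_J|(K)\leq2^{j+1}|J|,\qquad\|R\partial a_J-(Tz(J),T_0z(J))\|\leq\eps|J|.
\end{align*}
These flows satisfy (\ref{mass}) and have densities. Summing the second inequality over $J\subset I$, $J\in\D_n$, and passing to the limit in each coordinate we obtain
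\begin{align*}
\|\zeta_I-Tz(I)\|_{\ell^\infty}\leq\eps|I|,\qquad\Big|\lim_{n,\mathcal U}\langle\partial a_I^n,\psi_k\rangle-(T_0z(I))_k\Big|\leq\eps|I|.
\end{align*}
Since $T_0z(I)\in c_0$, Lemma \ref{beta} yields $\beta_I\leq\eps|I|$. By Lemma \ref{finite dimensional} there is a finite-dimensional $V\subset W$ with $\sum_{I\in\D_n}\dist(Tz(I),V)\leq3\eps$ for all $n$. As $j$ was arbitrary, $T\circ z$ is differentiable almost everywhere by Lemma \ref{criteria} (b).
\end{proof}

The mapping $H$ satisfies the same hypothesis as $F$, so the proposition can be iterated.

\begin{proof}[Proof of Theorem \ref{compact factorization}]
Put $H_0=F$. Proposition \ref{one step} gives mappings $H_n:K\to Z_n$ with $\Lip H_n\leq1$ and Radon-Nikodym operators $T_n$ with $H_{n-1}=T_n\circ H_n$ for all $n\geq1$. Consider the Banach space
\begin{align*}
Z=\Big\{(z_n)\in\prod_{n\geq1}Z_n:\ z_n=T_{n+1}z_{n+1}\text{ for all }n,\ \ \|(z_n)\|_Z:=\sum_n2^{-n}\|z_n\|_{Z_n}<\infty\Big\}.
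\end{align*}
Then $H=(H_n):K\to Z$ is Lipschitz continuous and $F=T\circ H$ with $T(z_n)=T_1z_1$.

Let $z=(z_n):[0,1]\to Z$ be Lipschitz continuous. Each coordinate $z_n=T_{n+1}\circ z_{n+1}$ is differentiable almost everywhere, and $\sum_n2^{-n}\|z_n'\|\leq\Lip z$ almost everywhere by Fatou's Lemma. Hence $(z_n')$ is Bochner integrable in the weighted $\ell^1$-sum of the $Z_n$, and $z$ is its primitive. So $z$ is differentiable almost everywhere, and $Z$ has the Radon-Nikodym Property.
\end{proof}

\section{Radon-Nikodym Operators via Compact Reduction}\label{sec RN}

It remains to prove Theorem \ref{RN operator}. Let $\mathcal M$ be the space of all additive families $m=(m_I)$ in $\F(X)$, indexed by the dyadic intervals, for which
\begin{align*}
\|m\|_{\mathcal M}=\sup_n\sum_{I\in\D_n}\|m_I\|<\infty.
\end{align*}
The following lemma is a version of the compact reduction for martingales in \cite{AGPP}. We include a proof of the form we need.

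\begin{lemma}\label{reduction}
The families $m$ for which all $m_I$ are finitely supported in one compact subset of $X$ are dense in $\mathcal M$.
\end{lemma}

\begin{proof}
A family is determined by $m_{[0,1]}$ and the differences $m_{I'}-m_{I''}$, where $I',I''$ are the halves of $I$. Changing one of these elements by $h$ changes the family by $\|h\|$ in norm. So we may assume that all $m_I$ are finitely supported. Let $\Sigma$ be the union of their supports and $\{0\}$.

For a nonempty finite $\Lambda\subset\Sigma$ we define a function $d_\Lambda$ in one of two ways. In the first case $d_\Lambda=\dist(\cdot,rB_X)/r$ with $r=1+\max_{x\in\Lambda}\|x\|$. In the second case $\Sigma$ is assumed to be bounded, $\sigma>0$ is fixed and $d_\Lambda=\dist(\cdot,\Lambda)/\sigma$. In both cases $d_\Lambda$ vanishes on $\Lambda$ and decreases as $\Lambda$ grows. Put
\begin{align*}
\varphi_\Lambda=1\wedge(2-d_\Lambda)^+,\qquad\chi_\Lambda=(1-d_\Lambda)^+.
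\end{align*}
Multiplication by these functions has norm at most some $\kappa$, independent of $\Lambda$, on the Lipschitz functions which vanish at $0$. By duality the same holds on $\F(X)$, where $\varphi\delta_x=\varphi(x)\delta_x$.

We claim that for each $\eps>0$ and each $\Lambda_1$ there is $\Lambda\supset\Lambda_1$ with $\|m-\varphi_\Lambda m\|_{\mathcal M}\leq\eps$. Otherwise we find integers $n_j$ and sets $\Lambda_1\subset\Lambda_2\subset\dots$ such that
\begin{align*}
\sum_{I\in\D_{n_j}}\|(1-\varphi_{\Lambda_j})m_I\|>\eps
\end{align*}
and $\Lambda_{j+1}$ contains the supports of these $m_I$. Multiply norming functions by $(1-\varphi_{\Lambda_j})\chi_{\Lambda_{j+1}}$. This gives functions $f_I^j$ with $\Lip f_I^j\leq\kappa(1+\kappa)$ and $\sum_{I\in\D_{n_j}}\langle m_I,f_I^j\rangle>\eps$ which vanish outside $\{d_{\Lambda_{j+1}}<1<d_{\Lambda_j}\}$. These sets are disjoint for different $j$. Let $n\geq n_1,\dots,n_k$. For $J\in\D_n$ let $f_J$ be the sum of the $f_I^j$ with $j\leq k$ and $J\subset I\in\D_{n_j}$. By disjointness $\Lip f_J\leq2\kappa(1+\kappa)$, so
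\begin{align*}
k\eps<\sum_{J\in\D_n}\langle m_J,f_J\rangle\leq2\kappa(1+\kappa)\|m\|_{\mathcal M}.
\end{align*}
This fails for large $k$, which proves the claim.

Apply the claim once in the first case to make $\Sigma$ bounded. Then apply it successively in the second case. In step $j$ use $\sigma=1/j$, the error $2^{-j}\eps$ and a set $\Lambda_1$ which contains the supports of all current $m_I$ with $|I|\geq2^{-j}$. Each $m_I$ is changed only finitely often and supports never grow. The final family has distance at most $2\eps$ from $m$. For each $j$ all its supports lie within distance $2/j$ of a finite set, so their union is relatively compact.
\end{proof}

The decomposition of flows into curves in the last proof goes back to Smirnov \cite{Smirnov}.

\begin{proof}[Proof of Theorem \ref{RN operator}]
We may assume that $\Lip F\leq1$. Let $z:[0,1]\to\F(X)$ be Lipschitz continuous and let $\eps>0$. By Lemma \ref{reduction} there is $m\in\mathcal M$ within distance $\eps$ of the family $(z(I))$ such that all $m_I$ are finitely supported in a compact convex set $K\ni0$. We work in the closed span of $K$ and write $F|_K=P\circ G$ as in Proposition \ref{smooth coordinates}. Choose flows with $\partial a_J=m_J$ and $|a_J|(K)=\|m_J\|$. They satisfy (\ref{mass}). Moreover $\partial a_I^n=m_I$, and hence $\zeta_I=\hat Gm_I$.

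We show that the flows have densities and that $\beta_I=0$. Fix $I$. The sum of $a_I^n$ and the reversed flow of $a_I$ has boundary $0$, so it is a positive combination of closed polygons. Parametrize such a polygon of length $L$ periodically by arc length, say by $\sigma:\R\to K$. The mapping $s\mapsto\sigma(s+\cdot)$ carries Lebesgue measure on $[0,L]$ to a measure on the compact space $\Gamma$ of all $\gamma:[0,1]\to K$ with $\Lip\gamma\leq1$. Adding these measures with their weights we obtain measures $\pi_n$ of bounded mass such that
\begin{align*}
a_I^n(e)=a_I(e)+\int_\Gamma\int_0^1\langle\gamma'(t),e(\gamma(t))\rangle\,dt\,d\pi_n(\gamma).
\end{align*}
The inner integral is continuous on $\Gamma$, being a uniform limit of Riemann-Stieltjes sums. Hence the same formula holds for $\nu_I$ with the weak-$*$ limit of the $\pi_n$ along $\mathcal U$. All elements of $\Gamma$ are curves, because $X$ has the Radon-Nikodym Property. So by (\ref{tangent}) there is a finite measure $\vartheta$ on $K\times B_X$, concentrated on $\{b=0\}$, with
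\begin{align*}
\nu_I(e)=\int\langle v,e(x)\rangle\,d\vartheta(x,v).
\end{align*}
Disintegrate $\vartheta$ over its marginal $\lambda$ on $K$ and let $\bar v(x)$ be the barycentre of the fibre measure. Then $\nu_I(e)=\int\langle\bar v,e\rangle\,d\lambda$, and $b(x,\bar v(x))=0$ almost everywhere since the kernel of $b(x,\cdot)$ is a closed subspace. By (\ref{domination}) we have $\|\bar v\|\lambda=\theta\mu_I$ for some $0\leq\theta\leq1$. Thus $u_I=\theta\bar v/\|\bar v\|$, taken to be $0$ where $\bar v=0$, is a density and $\beta_I=0$.

Lemma \ref{finite dimensional} now gives a finite-dimensional $V\subset W$ with $\sum_{I\in\D_n}\dist(\hat Gm_I,V)\leq2\eps$ for all $n$. Since $\hat Fm_I=P\hat Gm_I$, it follows that
\begin{align*}
\sum_{I\in\D_n}\dist(\hat Fz(I),PV)\leq3\eps\quad\text{for all }n.
\end{align*}
By Lemma \ref{criteria} (b), $\hat F\circ z$ is differentiable almost everywhere.
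\end{proof}

\end{document}
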